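# A SHORT PROOF OF THE ERROR ESTIMATE FOR BINOMIAL APPROXIMATIONS OF GAME OPTIONS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of Kifer's theorem that binomial prices of game (Israeli) options with Lipschitz path dependent payoffs approach the Black–Scholes price at the rate $n^{-1/4}(\ln n)^{3/4}$. The proof bounds the discrepancy between the two games by one random variable and estimates that variable by Doob's inequalities. It yields the smaller bound $n^{-1/4}(\ln n)^{1/2}$, for exercise times and hedging shortfalls as well as for prices. A separate argument, in which the Skorokhod embedding is steered toward the time grid, improves the price estimate to $n^{-1/3}(\ln n)^{2/3}$.

**1. Introduction.** The binomial model of Cox, Ross and Rubinstein (CRR) [3] turns the pricing of options in the Black–Scholes (BS) market into a finite backward recursion, and one wants to know how accurate the result is. We consider this question for the game options of [10]. The holder of such an option may exercise it early, and the writer may cancel it by paying the exercise value plus a penalty. Its fair price is the value of a Dynkin stopping game under the martingale measure.

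Kifer [11] proved that for Lipschitz path dependent payoffs the $n$-step approximation has error $O(n^{-1/4}(\ln n)^{3/4})$. Like Lamberton and Rogers [13] and Walsh [15], he used the Skorokhod embedding. The treatment of stopping times near the horizon was corrected by Dolinsky and Kifer [4]. The resulting proof passes through three intermediate games. It uses renewal and large deviation estimates, exponential moments of the embedding times, the Burkholder–Davis–Gundy inequality and several decompositions into good and bad events. The same rate appears in the extensions [5, 6]. The arguments of Bayraktar, Dolinsky and Guo [2] and of Gottesman Berdah [7] give the rate $n^{-1/4}$ in diffusion models, but they concern payoffs that depend only on the current price, for which no uniform comparison of paths is needed. The multidimensional method of [12] allows path dependence, with a much smaller exponent.

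Our proof keeps the embedding and needs none of the tools just listed. Its main device is an affine bound on Brownian increments. If $h$ is the time step and $\lambda>0$, then

$$|B_t-B_{kh}|\le \Gamma+\lambda|t-kh|\qquad\text{for all } t\ge0 \text{ and } 0\le k\le n, \tag{1.1}$$

where the random variable $\Gamma$ is of size $\lambda^{-1}\ln n$. This elementary substitute for Lévy's modulus of continuity holds for all $t$ at once. We may therefore insert the embedding times, however they depend on $B$ and even when they exceed the horizon. Since the bound is linear in the time lag, a second moment estimate of the lags suffices. It controls the errors of space discretization, time change and truncation together, so the two games can be compared directly.

The way we transfer stopping times between the markets is that of [4], in the streamlined form of [7]. Lemma 3.1 is a pathwise version of that argument, and the backward induction in its proof is classical (see [14]). Apart from standard facts about martingales and Brownian motion (see [9]), everything needed for the price estimate is proved here.

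Section 2 states the results. Sections 3 and 4 contain the whole proof of the price estimate. Section 5 derives the results on exercise times and hedging. Section 6, on which nothing else depends, raises the exponent from $1/4$ to $1/3$.

**2. Preliminaries and main results.** Fix a horizon $T>0$, an interest rate $r>0$ and a volatility $\kappa>0$. For $t\in[0,T]$ let $F_t$ and $\Delta_t$ be nonnegative functionals of a path $\upsilon$ on $[0,t]$. They describe the exercise value and the penalty. As in [11], we assume that for some $L\ge1$ and all $s\le t$,

$$|F_s(\upsilon)-F_s(\tilde\upsilon)|+|\Delta_s(\upsilon)-\Delta_s(\tilde\upsilon)|\le L(s+1)\sup_{u\le s}|\upsilon_u-\tilde\upsilon_u|, \tag{2.1}$$

$$|F_t(\upsilon)-F_s(\upsilon)|+|\Delta_t(\upsilon)-\Delta_s(\upsilon)|\le L\Big((t-s)\big(1+\sup_{u\le t}|\upsilon_u|\big)+\sup_{s\le u\le t}|\upsilon_u-\upsilon_s|\Big). \tag{2.2}$$

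Put $G_t=F_t+\Delta_t$. For an initial stock price $z>0$, put $K(z)=F_0(z)+\Delta_0(z)+z+1$. The letter $C$ denotes constants that depend only on $T,r,\kappa,L$ and may change from line to line, and $\|\cdot\|_m$ is the norm in $L^m(P)$.

Let $B$ be a standard Brownian motion under the martingale measure $P$, with its usual filtration $(\mathcal F_t)_{t\ge0}$. We treat the two binomial schemes of [11] together by means of a parameter $\mu\in\{-\kappa/2,\,0\}$. Set

$$W_t=B_t+\mu t,\qquad a=r-\frac{\kappa^2}{2}-\kappa\mu,\qquad h=\frac Tn,\qquad p=\frac1{1+e^{-2\mu\sqrt h}}.$$

Let $\xi_1,\dots,\xi_n$ be independent signs with $P\{\xi_k=1\}=p$, and let $\Xi_k=\sqrt h\,(\xi_1+\dots+\xi_k)$, with $\Xi_0=0$. The BS and binomial stock prices are

$$S_t=z\exp(at+\kappa W_t),\qquad S^{(n)}_t=z\exp(akh+\kappa\,\Xi_k)\quad\text{with } k=[t/h]. \tag{2.3}$$

The process $S$ does not depend on $\mu$. The choice $\mu=-\kappa/2$ gives the CRR market under its martingale measure, and $\mu=0$ gives the symmetric scheme.

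The discounted payoffs on cancellation and on exercise are

$$X_t=e^{-rt}G_t(S),\quad Y_t=e^{-rt}F_t(S),\qquad x_k=e^{-rkh}G_{kh}(S^{(n)}),\quad y_k=e^{-rkh}F_{kh}(S^{(n)}).$$

With the writer's stopping time as the first argument, the two games have payoffs

$$Q(s,t)=X_s\mathbb I_{s<t}+Y_t\mathbb I_{t\le s},\qquad q(j,k)=x_j\mathbb I_{j<k}+y_k\mathbb I_{k\le j}.$$

Let $\mathcal T^B$ be the set of $(\mathcal F_t)$-stopping times with values in $[0,T]$. Let $\mathcal T^\xi$ be the set of stopping times of the sequence $(\xi_k)$ with values in $\{0,\dots,n\}$. The prices to be compared are

$$V=\inf_{\sigma\in\mathcal T^B}\sup_{\tau\in\mathcal T^B}EQ(\sigma,\tau),\qquad V^{(n)}=\min_{\zeta\in\mathcal T^\xi}\max_{\eta\in\mathcal T^\xi}Eq(\zeta,\eta). \tag{2.4}$$

THEOREM 2.1. *Assume (2.1) and (2.2). For both values of $\mu$, all $z>0$ and all $n\ge2$,*

$$|V-V^{(n)}|\le CK(z)\,n^{-1/4}(\ln n)^{1/2}. \tag{2.5}$$

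This contains Theorem 2.1 of [11], which has $(\ln n)^{3/4}$ in place of $(\ln n)^{1/2}$, and it answers the question in Remark 3.8 there of whether the logarithmic factor can be reduced. The value $n=1$ must be omitted from both statements, since $\ln 1=0$.

The number $V^{(n)}$ depends only on the law of the signs, so we may construct them from $B$. Define

$$\theta_0=0,\qquad \theta_{k}=\inf\{t>\theta_{k-1}:|W_t-W_{\theta_{k-1}}|=\sqrt h\},\qquad \xi_k=\frac{W_{\theta_k}-W_{\theta_{k-1}}}{\sqrt h}, \tag{2.6}$$

so that $\Xi_k=W_{\theta_k}$. We have $P\{\xi_1=1\}=p$. This follows from symmetry if $\mu=0$, and otherwise from stopping the martingale $e^{-2\mu W_t}$ at $\theta_1$. By the strong Markov property, the increments $\theta_k-\theta_{k-1}$ are i.i.d. and the following holds.

**(E)** *The times $0=\theta_0<\dots<\theta_n$ are finite stopping times. Each sign $\xi_k$ is $\mathcal F_{\theta_k}$-measurable, is independent of $\mathcal F_{\theta_{k-1}}$ and equals $1$ with probability $p$.*

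Step $k$ of the binomial game will be played in the BS market at the time $t_k$, where

$$t_k=\theta_k\wedge T\quad\text{for } k<n,\qquad t_n=T. \tag{2.7}$$

The next two theorems sharpen Theorems 2.2 and 2.3 of [11] as corrected in [4].

THEOREM 2.2. *Let $\zeta,\eta\in\mathcal T^\xi$ be rational exercise times, that is,*

$$\max_{\nu\in\mathcal T^\xi}Eq(\zeta,\nu)=V^{(n)}=\min_{\nu\in\mathcal T^\xi}Eq(\nu,\eta).$$

*Then $t_\zeta,t_\eta\in\mathcal T^B$, and with $\delta_n=CK(z)n^{-1/4}(\ln n)^{1/2}$,*

$$\sup_{\tau\in\mathcal T^B}EQ(t_\zeta,\tau)-\delta_n\le V\le\inf_{\sigma\in\mathcal T^B}EQ(\sigma,t_\eta)+\delta_n .$$

For hedging, take $\mu=-\kappa/2$ and write $\check S_t=e^{-rt}S_t$, so that $\check S_{\theta_k}=e^{-rkh}S^{(n)}_{kh}$. A self-financing CRR strategy is determined by an initial capital $Z_0$ and stock holdings $\gamma_j=\gamma_j(\xi_1,\dots,\xi_{j-1})$. In the BS market, hold $\gamma_j$ shares during $(\theta_{j-1},\theta_j]$ and none after $\theta_n$. The discounted value of this self-financing portfolio is

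$$Z_t=Z_0+\sum_{j=1}^n\gamma_j\big(\check S_{t\wedge\theta_j}-\check S_{t\wedge\theta_{j-1}}\big),$$

and $Z_{\theta_k}$ is the discounted value of the CRR portfolio at step $k$. Together with $\zeta\in\mathcal T^\xi$, the strategy is a CRR hedge if $Z_{\theta_{\zeta\wedge k}}\ge q(\zeta,k)$ for all $k\le n$. By [10], there is such a hedge with $Z_0=V^{(n)}$.

THEOREM 2.3. *For every CRR hedge,*

$$E\sup_{0\le t\le T}\big(Q(t_\zeta,t)-Z_{t_\zeta\wedge t}\big)^+\le CK(z)\,n^{-1/4}(\ln n)^{1/2}.$$

In [4] this expected maximal shortfall is bounded with an arbitrarily small loss in the exponent $1/4$.

**3. Auxiliary lemmas.** Put

$$D=h+\max_{0\le k\le n}|\theta_k-kh|.$$

Call a pair $(t,k)\in[0,T]\times\{0,\dots,n\}$ *close* if $|t-kh|\le D$. All errors will be measured by the single random variable

$$\varepsilon=\sup\big\{|X_t-x_k|\vee|Y_t-y_k| : (t,k)\text{ is close}\big\}.$$

LEMMA 3.1. *Property* (E) *implies that $|V-V^{(n)}|\le E\varepsilon$.*

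PROOF. Let $\mathcal T^\theta\supset\mathcal T^\xi$ be the set of stopping times of $(\mathcal F_{\theta_k})$ with values in $\{0,\dots,n\}$. Define

$$v_n=y_n,\qquad v_k=\min\big(x_k,\max(y_k,E(v_{k+1}\mid\mathcal F_{\theta_k}))\big).$$

Then $y_k\le v_k\le x_k$. By (E) and backward induction, $v_k$ is a function of $\xi_1,\dots,\xi_k$. Hence

$$\zeta=\min\{k:v_k=x_k\text{ or }k=n\},\qquad \eta=\min\{k:v_k=y_k\}$$

belong to $\mathcal T^\xi$. By the recursion, $v_{\zeta\wedge k}$ is a supermartingale and $v_{k\wedge\eta}$ is a submartingale for $(\mathcal F_{\theta_k})$. Also $q(\zeta,k)\le v_{\zeta\wedge k}$ and $q(k,\eta)\ge v_{k\wedge\eta}$. Optional stopping gives

$$Eq(\zeta,\nu)\le v_0\le Eq(\nu,\eta)\qquad\text{for all }\nu\in\mathcal T^\theta. \tag{3.1}$$

Restricting to $\nu\in\mathcal T^\xi$ shows that $v_0=V^{(n)}$.

Next, round a time $t$ up to a step by setting $N(t)=\min\{k:t_k\ge t\}$ for $t<T$ and $N(T)=n$. If $\nu\in\mathcal T^\theta$ and $\tau\in\mathcal T^B$, then $t_\nu\in\mathcal T^B$ and $N(\tau)\in\mathcal T^\theta$. Indeed, for $t<T$ and $k<n$,

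$$\{t_\nu\le t\}=\bigcup_{j<n}\{\nu=j,\ \theta_j\le t\}\in\mathcal F_t,\qquad \{N(\tau)\le k\}=\{\tau<T,\ \tau\le\theta_k\}\in\mathcal F_{\theta_k}.$$

Rounding respects the order of the players' moves:

$$t_k<t\ \Rightarrow\ k<N(t),\qquad\qquad N(t)<k\ \Rightarrow\ t<t_k. \tag{3.2}$$

The first implication holds because $t\le t_{N(t)}$. For the second, $N(t)<k$ forces both $t<T$ and $t\le\theta_{N(t)}<\theta_k$.

We have $|t_k-kh|\le D-h$ for all $k$, and $t_{N(t)-1}\le t\le t_{N(t)}$ for $t>0$. So $(t_k,k)$ and $(t,N(t))$ are close, and therefore so is $(t_k\wedge t,\ k\wedge N(t))$. It follows that, for all $t$ and $k$,

$$Q(t_k,t)\le q(k,N(t))+\varepsilon,\qquad q(N(t),k)\le Q(t,t_k)+\varepsilon. \tag{3.3}$$

Indeed, in each inequality the payoffs are evaluated at this last close pair, and by (3.2) the penalty is paid on the right whenever it is paid on the left.

Combining (3.1) and (3.3), we obtain for all $\sigma,\tau\in\mathcal T^B$

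$$EQ(t_\zeta,\tau)\le V^{(n)}+E\varepsilon,\qquad EQ(\sigma,t_\eta)\ge V^{(n)}-E\varepsilon. \tag{3.4}$$

By (2.4), this proves the lemma. □

It remains to estimate $\varepsilon$. For $\lambda>0$ put

$$\Gamma=\max_{0\le k\le n}\ \sup_{t\ge0}\big(|B_t-B_{kh}|-\lambda|t-kh|\big),\qquad M=\sup_{0\le t\le T}\big(S_t\vee S^{(n)}_t\big).$$

Thus $\Gamma\ge0$, and (1.1) holds by definition. The following two lemmas are proved in the next section.

LEMMA 3.2. *With $H=\Gamma+(1+\lambda)D$, we have $\varepsilon\le C(K(z)+M)H$.*

LEMMA 3.3. *For $n\ge2$ and $\lambda>0$,*

$$\|\Gamma\|_2\le C\lambda^{-1}\ln n,\qquad \|D\|_2\le Cn^{-1/2},\qquad \|M\|_4\le Cz.$$

PROOF OF THEOREM 2.1. Take $\lambda=n^{1/4}(\ln n)^{1/2}$. Lemmas 3.2 and 3.3 and Hölder's inequality give

$$E\varepsilon\le\|\varepsilon\|_{4/3}\le C\|K(z)+M\|_4\,\|H\|_2\le CK(z)\,n^{-1/4}(\ln n)^{1/2}. \tag{3.5}$$

Now apply Lemma 3.1. □

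**4. Proofs of the estimates.** The first estimate is pathwise.

PROOF OF LEMMA 3.2. Let $(t,k)$ be close. Both $t$ and $\theta_k$ lie within $D$ of $kh$, so two applications of (1.1) give $|W_t-W_{\theta_k}|\le2\Gamma+2(\lambda+|\mu|)D$. Since $\Xi_k=W_{\theta_k}$,

$$|S_t-S^{(n)}_{kh}|\le M\,|\ln S_t-\ln S^{(n)}_{kh}|=M\,|a(t-kh)+\kappa(W_t-\Xi_k)|\le CMH. \tag{4.1}$$

This holds for every close pair, and we use it twice. First, $(u,[u/h])$ is close for each $u\in[0,T]$, so $\sup_{u\le T}|S_u-S_u^{(n)}|\le CMH$. Second, $(u,k)$ is close for each $u$ between $t$ and $kh$, so the oscillation of $S$ between these two times is at most $CMH$.

Let $\Phi$ stand for $F$ or $G$. By (2.2) and (2.1),

$$|\Phi_t(S)-\Phi_{kh}(S^{(n)})|\le|\Phi_t(S)-\Phi_{kh}(S)|+|\Phi_{kh}(S)-\Phi_{kh}(S^{(n)})|\le C(1+M)H.$$

Finally, the discount factors differ by at most $rD\le rH$, and (2.2) with $s=0$ gives $\Phi_t(S)\le C(K(z)+M)$. □

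PROOF OF LEMMA 3.3. We use the following fact, obtained by integrating the tail of $(R-\ln b)^+$. If $R\ge0$ and $b\ge1$, then

$$P\{R>u\}\le be^{-u}\ \text{ for all }u\ge0\quad\Longrightarrow\quad\|R\|_2\le\ln b+\sqrt2. \tag{4.2}$$

*The bound on $\Gamma$.* For a standard Brownian motion $\beta$, Doob's maximal inequality for the martingale $\exp(2\lambda(\beta_s-\lambda s))$ gives

$$P\Big\{2\lambda\sup_{s\ge0}(\beta_s-\lambda s)>u\Big\}\le e^{-u}.$$

For each $k$, apply this to the four Brownian motions $\pm(B_{kh+s}-B_{kh})$, $s\ge0$, and $\pm(B_{kh-s}-B_{kh})$, $0\le s\le kh$. Summing over $k$ gives $P\{2\lambda\Gamma>u\}\le4(n+1)e^{-u}$, and (4.2) applies.

*The bound on $D$.* If $\theta_1>jh$, then the first $j$ increments of $W$ along the grid are all at most $2\sqrt h$ in absolute value. Hence

$$P\{\theta_1>jh\}\le\rho^j,\qquad\text{where }\rho=P\{|B_1|\le2\}<1, \tag{4.3}$$

and so $\|\theta_1\|_2\le Ch$. We compute the mean by Wald's identities. If $\mu=0$, then $E\theta_1=EB_{\theta_1}^2=h$. Otherwise $\mu E\theta_1=EW_{\theta_1}=\sqrt h\,(2p-1)=\sqrt h\tanh(\mu\sqrt h)$. In both cases

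$$|E\theta_1-h|\le\mu^2h^2/3. \tag{4.4}$$

Doob's $L^2$ inequality for the centered random walk $\theta_k-kE\theta_1$ now yields

$$\|D\|_2\le h+n|E\theta_1-h|+2\sqrt n\,\|\theta_1\|_2\le Cn^{-1/2}.$$

*The bound on $M$.* We have $S_t\le ze^{rT}e^{\kappa B_t}$ and $S^{(n)}_{kh}\le ze^{rT}e^{\kappa\Xi_k}$. Both $e^{\kappa B_t}$ and $e^{\kappa\Xi_k}$ are submartingales, the latter because $Ee^{\kappa\Xi_1}$ equals $1$ or $\cosh(\kappa\sqrt h)$. Since $p\le1/2$,

$$Ee^{4\kappa\Xi_n}\le\cosh^n(4\kappa\sqrt h)\le e^{8\kappa^2T}=Ee^{4\kappa B_T}.$$

Doob's $L^4$ inequality gives $\|M\|_4\le Cz$. □

The proof of Theorem 2.1 is now complete.

**5. Exercise times and shortfalls of hedges.** Both remaining theorems follow from (3.3) and (3.5).

PROOF OF THEOREM 2.2. The variables $q(\zeta,k)$ and $-q(k,\eta)$ are functions of $\xi_1,\dots,\xi_k$. By (E) and backward induction, their Snell envelopes are the same for $(\mathcal F_{\theta_k})$ as for the filtration of the signs. So (3.1) holds for any rational $\zeta$ and $\eta$, and hence so does (3.4). Together with Lemma 3.1, this gives the assertion with $2E\varepsilon$ in place of $\delta_n$. Now use (3.5). □

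PROOF OF THEOREM 2.3. We use the conditioning argument of [4]. The process $Z$ is a bounded continuous martingale that is constant after $\theta_n$. Fix $t\in[0,T]$ and put $m=\zeta\wedge N(t)$. By (3.3) and the hedging property,

$$Q(t_\zeta,t)\le Z_{\theta_m}+\varepsilon.$$

Either $\theta_{N(t)}\ge t$ or $N(t)=n$, and therefore $\theta_m\wedge t=\theta_\zeta\wedge t=t_\zeta\wedge t\wedge\theta_n$. Optional stopping gives $E(Z_{\theta_m}\mid\mathcal F_t)=Z_{t_\zeta\wedge t}$. Since $Q(t_\zeta,t)$ is $\mathcal F_t$-measurable, we obtain

$$Q(t_\zeta,t)-Z_{t_\zeta\wedge t}\le E(\varepsilon\mid\mathcal F_t)\qquad\text{a.s.}$$

The left side is left continuous in $t$, so its supremum may be taken over rational $t$. By Doob's $L^{4/3}$ inequality, the expected maximal shortfall is at most $4\|\varepsilon\|_{4/3}$, and (3.5) applies. □

**6. Estimates via a steered embedding.** The exponent $1/4$ arises because $\theta_k-kh$ wanders like a random walk. Remark 3.7 of [11] identifies this as the limitation of the Skorokhod embedding. However, Lemma 3.1 requires only (E), not the identity $\Xi_k=W_{\theta_k}$. We can therefore shorten the steps slightly when the embedding is late and lengthen them when it is early, at the cost of a small spatial error.

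We have not found this construction, or the resulting rate for this problem, in the literature. A perturbed walk is embedded in [2] for another purpose, namely to match a local volatility. The quantitative Donsker theorem of [1] uses a distance that charges a time delay by its length, whereas here a delay costs about its square root. The exponential drift argument below is of a standard kind (see [8]).

THEOREM 6.1. *Under the assumptions of Theorem 2.1,*

$$|V-V^{(n)}|\le CK(z)\,n^{-1/3}(\ln n)^{2/3}.$$

PROOF. Put $\alpha=n^{-1/3}(\ln n)^{2/3}$. By Theorem 2.1 we may assume that $n$ is large, and in particular that $\alpha\le1/2$.

*The embedding.* We replace (2.6) by the following construction. Let $\theta_0=0$. Given $\theta_k$, put

$$c_k=\begin{cases}1-\alpha&\text{if }\theta_k>kh,\\ 1+\alpha&\text{if }\theta_k\le kh,\end{cases}\qquad\quad \beta^k_u=\frac{B_{\theta_k+c_ku}-B_{\theta_k}}{\sqrt{c_k}}.$$

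By the strong Markov property and scaling, $\beta^k$ is a standard Brownian motion independent of $\mathcal F_{\theta_k}$. Let $\Theta_{k+1}$ be the first $u$ at which $|\beta^k_u+\mu u|=\sqrt h$, and let $\xi_{k+1}$ be the sign of $\beta^k_u+\mu u$ at that moment. Set $\theta_{k+1}=\theta_k+c_k\Theta_{k+1}$.

The time $\theta_{k+1}$ is a stopping time, being the first time $t>\theta_k$ at which the continuous adapted process $c_k^{-1/2}(B_t-B_{\theta_k})+\mu c_k^{-1}(t-\theta_k)$ reaches $\pm\sqrt h$. The pair $(\Theta_{k+1},\xi_{k+1})$ is $\mathcal F_{\theta_{k+1}}$-measurable and independent of $\mathcal F_{\theta_k}$, and it has the law of the pair $(\theta_1,\xi_1)$ in (2.6). Thus (E) holds, and each $\Theta_k$ satisfies (4.3) and (4.4).

Define $D$, $M$ and $\varepsilon$ from the new times and signs, and put $A=\max_{k\le n}|\Xi_k-W_{\theta_k}|$. Lemma 3.1 and the bounds on $\Gamma$ and $M$ are unchanged. Lemma 3.2 holds with $H+A$ in place of $H$, since $\Xi_k=W_{\theta_k}$ was used only in (4.1). Consequently,

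$$|V-V^{(n)}|\le CK(z)\big(\|A\|_2+\lambda^{-1}\ln n+(1+\lambda)\|D\|_2\big). \tag{6.1}$$

*The spatial error.* Let $b_{j+1}=\beta^j_{\Theta_{j+1}}$. This variable is independent of $\mathcal F_{\theta_j}$. By Wald's identities it has mean zero and variance $E\Theta_1\le Ch$. Since $\sqrt h\,\xi_{j+1}=b_{j+1}+\mu\Theta_{j+1}$,

$$W_{\theta_k}-\Xi_k=\sum_{j<k}(\sqrt{c_j}-1)\,b_{j+1}+\mu\sum_{j<k}(c_j-1)\,\Theta_{j+1}.$$

The first sum is a martingale, and $|\sqrt{c_j}-1|\le|c_j-1|=\alpha$. By Doob's inequality,

$$\|A\|_2\le2\alpha\sqrt{nE\Theta_1}+|\mu|\,\alpha\, n\|\Theta_1\|_2\le C\alpha. \tag{6.2}$$

*The time error.* Let $d_k=\theta_k/h-k$, so that $d_{k+1}=d_k+c_k\Theta_{k+1}/h-1$. By (4.3), (4.4) and the inequality $e^w\le1+w+w^2e^{|w|}$, there are constants $s_0,C_1>0$, independent of $n$, such that

$$Ee^{s(c\Theta_1/h-1)}\le1+s(c-1)+C_1|s|(h+|s|)\qquad\text{for }|s|\le s_0,\ \ \tfrac12\le c\le\tfrac32 .$$

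Take $s=\alpha/(2C_1)$. For large $n$ we have $h\le s\le s_0$, so the last term is at most $s\alpha$. The right side is then at most $1$ for the pairs $(s,1-\alpha)$ and $(-s,1+\alpha)$, and at most $C$ for the other two sign combinations. For either sign, the choice of $c_k$ produces the favorable combination whenever $e^{\pm sd_k}>1$. Hence

$$E\big(e^{\pm sd_{k+1}}\mid\mathcal F_{\theta_k}\big)\le e^{\pm sd_k}+C.$$

It follows that $Ee^{s|d_k|}\le Cn$ for $k\le n$, and so $P\{s\max_{k\le n}|d_k|>u\}\le Cn^2e^{-u}$. By (4.2),

$$\|D\|_2\le\frac{C\ln n}{n\alpha}. \tag{6.3}$$

Insert (6.2) and (6.3) into (6.1) and take $\lambda=\alpha^{-1}\ln n\ge1$. Since $\alpha^3=n^{-1}(\ln n)^2$, each of the three terms is at most $C\alpha$. □

We do not know whether the exponent $1/3$ is optimal under (2.1) and (2.2).
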